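# Near-optimal early detection and sky-independent reconstruction of merging Massive Black Hole Binary signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laser Interferometer Space Antenna (LISA) will observe massive black hole binaries (MBHBs) for days to months before they merge. Current pre-merger searches apply a fixed threshold in a sliding window, and it is not known how much warning time this loses. We present (i) an expansion of the moving, finite-arm LISA response in sky-independent filters, with an error bound that holds for every sky position and orientation, and (ii) an alert rule that uses all past data and has a guaranteed false alarm probability over the whole mission. We prove that any search with the same false alarm probability precedes this rule, with an alert of a given kind, with a probability no larger than the share of its false alarms that are of that kind. For a population uniform in log chirp mass over $10^4$–$10^7\,M_\odot$, a leading-order evaluation shows that a constant-threshold search is first for at most 37% of all sources, and for fewer than 2% of those above $5\times10^5\,M_\odot$. If our threshold is randomised, no algorithm is first for more than half of the sources. The results are analytic and assume Gaussian noise of known covariance.

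## I. Introduction

Mergers of massive black hole binaries (MBHBs) will be the loudest events recorded by the Laser Interferometer Space Antenna (LISA) [1]. They must be removed from the data before the global fit can characterise the noise and the weaker sources. Many will also be detectable during the inspiral, when an alert allows maintenance to be postponed and telescopes to be scheduled.

Deng, Babak and Marsat [2] addressed both tasks with an $\mathcal F$-statistic. They keep the dominant harmonic, freeze the constellation, take the long-wavelength limit and analyse two-week segments. In the simulated "Sangria" data they detect inspirals up to three weeks before merger. They also identify three limitations. The scheme gives no sky position, its residuals can trigger the search again, and the number of trials in a stochastic search is hard to count. The matched-filter search of Cabourn Davies and Harry [3, 4] handles gaps and uses a month of data, with a threshold of 10 on the signal-to-noise ratio (SNR). Recent pipelines add rapid posterior estimation [5, 6]. These works do not establish how early an alert could be issued at a given false alarm probability.

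We improve on both tasks. First, we remove the frozen and long-wavelength approximations and admit higher harmonics, while the filters still depend only on the intrinsic parameters and the coalescence time. Second, we build an alert rule from these filters and bound the probability that any other algorithm alerts before it.

Section II derives the response, the detection statistic and its false alarm probability. Section III treats finite meshes and stochastic searches. Section IV gives the results, first for reconstruction and then for pre-merger detection. We compare with earlier work in Section V and conclude in Section VI. We set $G=c=1$, and all masses are redshifted.

## II. Strategy

We first write the signal as a linear combination of filters that do not depend on the extrinsic parameters. We then use the filter outputs to sum the likelihood ratio over a source population.

### A. Sky-independent form of the LISA response

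Consider one harmonic $(\ell,m)$ of a non-precessing binary with intrinsic parameters $\lambda=(M_c,q,\chi_1,\chi_2)$. Let $\tilde h(f)$ be this harmonic for coalescence at time zero, and $\tau(f)$ the time left to coalescence at frequency $f$. The wave travels along the unit vector $\mathbf k$. Its complex transverse-traceless polarisation tensor $\mathbf P$ absorbs the distance and orientation.

We use the standard frequency-domain response of a rigid constellation [7], with the normalisation corrected in [2]. For a link with direction $\mathbf n_l$ and length $L$, from position $\mathbf p_s$ to $\mathbf p_r$,

$$
G_{slr}=i\pi fL\,\mathrm{sinc}[\pi fL(1-\mathbf k\cdot\mathbf n_l)]\,e^{i\pi f[L+\mathbf k\cdot(\mathbf p_r+\mathbf p_s)]}\,c_l,\qquad c_l=\mathbf n_l\cdot\mathbf P\cdot\mathbf n_l. \tag{1}
$$

The centre $\mathbf p_0$ moves on a circle of radius $R=499$ s with angular velocity $\Omega=2\pi/\mathrm{yr}$. We define $t_c$ as the arrival time of the coalescence at the centre, and evaluate the orbits at $t_f=t_c-\tau(f)$. Using the barycentric arrival time instead changes terms of order $\Omega R\approx10^{-4}$, which Eq. (1) already neglects.

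The sinc and the exponential in Eq. (1) are together the average of a plane wave along the light path. The Michelson variable of spacecraft $i$, with adjacent arms $l$ and $l'$, is therefore

$$
\tilde X_i=\mathcal A\,(c_l\mathcal T_{il}-c_{l'}\mathcal T_{il'}),\qquad
\mathcal T_{il}=\int_0^{2L}\frac{d\sigma}{2L}\,e^{2\pi if\sigma}\,e^{2\pi if\,\mathbf k\cdot\boldsymbol\xi_{il}(\sigma)}, \tag{2}
$$

where $\mathcal A=2\pi ifL(1-e^{4\pi ifL})e^{2\pi ift_c}\tilde h$. The vector $\boldsymbol\xi_{il}(\sigma)$ is the position of the light a time $\sigma$ before it returns to spacecraft $i$, measured from $\mathbf p_0(t_c)$. The channels $A$ and $E$ are orthonormal coordinates of $(X_1,X_2,X_3)$ in the plane orthogonal to $(1,1,1)$.

With this choice of origin,

$$
|\boldsymbol\xi|\le r(f):=2R\left|\sin\frac{\Omega\tau(f)}2\right|+\frac L{\sqrt3},\qquad x(f):=2\pi f\,r(f). \tag{3}
$$

The sky-dependent phase is at most $x$. It stays small because LISA is far from the origin only while the frequency is low.

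Let $Q(u)$ be the polynomial of degree $N$ that interpolates $e^{ixu}$ at the zeros of the Chebyshev polynomial $T_{N+1}$. The interpolation error is $2^{-N}T_{N+1}(u)$ times a divided difference, whose modulus is at most $x^{N+1}/(N+1)!$ by the Hermite–Genocchi formula. For $|u|\le1$, therefore,

$$
|e^{ixu}-Q(u)|\le\frac{\epsilon_N}2,\qquad \epsilon_N:=\frac{4\,(x/2)^{N+1}}{(N+1)!}. \tag{4}
$$

We define the template of order $N$ by replacing the last exponential in Eq. (2) with $Q(\mathbf k\cdot\boldsymbol\xi/r)$.

*a. Number of filters.* The template is linear in $\mathbf P$ and polynomial of degree $N$ in $\mathbf k$. Let $D^J$ be the Wigner matrices of a rotation taking $\hat{\mathbf z}$ to $\mathbf k$. The spherical components of $\mathbf P$ are $b_+D^2_{\mu,2}+b_-D^2_{\mu,-2}$, where $b_\pm$ are the helicity amplitudes. The polynomials in $\mathbf k$ are spanned by $D^n_{\nu0}$ with $n\le N$.

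We expand the products in Clebsch–Gordan series and use $\langle2,-2;n,0|J,-2\rangle=(-1)^{n+J}\langle2,2;n,0|J,2\rangle$. The extrinsic parameters then appear only in the combinations

$$
b_+D^J_{\mu,2}+(-1)^{n+J}\,b_-D^J_{\mu,-2},\qquad 2\le J\le n+2,\quad|\mu|\le J. \tag{5}
$$

Both signs can occur for $J\le N+1$. The value $J=N+2$ requires $n=N$, so only the plus sign occurs there. Each harmonic is thus a complex linear combination of at most

$$
K_N=2\sum_{J=2}^{N+1}(2J+1)+(2N+5)=2N^2+10N+5 \tag{6}
$$

filters that depend only on $\lambda$ and $t_c$.

*b. Error bound.* A Michelson variable is a difference of two arms, so a small error in each arm could be large relative to the signal. Transversality prevents this.

Let $\vartheta$ be the angle between $\mathbf k$ and the normal to the constellation, and $\varphi_l$ the azimuth of arm $l$ relative to $\mathbf k$. With complex amplitudes $P_+$ and $P_\times$ in the associated polarisation basis,

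$$
c_l=\bar c+\tfrac12(1+\cos^2\vartheta)P_+\cos2\varphi_l+\cos\vartheta\,P_\times\sin2\varphi_l,\qquad \bar c=-\tfrac12\sin^2\vartheta\,P_+ .
$$

For an equilateral triangle, $\bar c$ is the mean of the three $c_l$, and

$$
\sum_l|c_l-\bar c|^2=\tfrac32\left[\tfrac14(1+\cos^2\vartheta)^2|P_+|^2+\cos^2\vartheta\,|P_\times|^2\right]\ge\tfrac32|\bar c|^2 .
$$

It follows that

$$
\sum_l|c_l|^2=3|\bar c|^2+\sum_l|c_l-\bar c|^2\le3\sum_l|c_l-\bar c|^2=\sum_{l<l'}|c_l-c_{l'}|^2. \tag{7}
$$

By Eq. (4), the truncation error obeys $|\delta\tilde X_i|\le\frac12\epsilon_N|\mathcal A|(|c_l|+|c_{l'}|)$. Each arm enters two Michelson variables, so $\sum_i|\delta\tilde X_i|^2\le\epsilon_N^2|\mathcal A|^2\sum_l|c_l|^2$.

Let a subscript 0 denote the long-wavelength signal, obtained by setting $\mathcal T=1$. Its three Michelson variables sum to zero, so $|\tilde A_0|^2+|\tilde E_0|^2=|\mathcal A|^2\sum_{l<l'}|c_l-c_{l'}|^2$. Projection onto $A$ and $E$ cannot increase the error, and Eq. (7) gives

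$$
|\delta\tilde A|^2+|\delta\tilde E|^2\le\epsilon_N^2\left(|\tilde A_0|^2+|\tilde E_0|^2\right). \tag{8}
$$

This holds at every frequency, sky position and orientation, including near nulls of the antenna pattern.

For any noise spectrum common to $A$ and $E$, the SNR of the error is therefore at most $\rho_0\max_f\epsilon_N$, where $\rho_0$ is the long-wavelength SNR. Gaps can only reduce the error SNR. For several harmonics the bounds add. Before merger, we use the usual stationary-phase rule that only frequencies with $t_f\le t$ have been observed at time $t$.

### B. Likelihood-ratio marginalisation

Let $C_t$ be the noise covariance of all samples received up to time $t$, and define $\langle a|b\rangle_t=a^{\mathsf T}C_t^{-1}b$ on those samples. This accounts for gaps, non-stationarity and the abrupt end of the data without a taper. As in [2], we assume for now that other resolvable sources have been removed.

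Separating real and imaginary parts, we write a template as $h=\sum_Ia_IH_I$ with real amplitudes. The likelihood ratio for data $d$ is

$$
\ln\mathcal L_t(h)=\langle d|h\rangle_t-\tfrac12\langle h|h\rangle_t=a^{\mathsf T}z-\tfrac12a^{\mathsf T}\Gamma a, \tag{9}
$$

where $z_I=\langle d|H_I\rangle_t$ and $\Gamma_{II'}=\langle H_I|H_{I'}\rangle_t$. Once $z$ and $\Gamma$ are known, Eq. (5) gives the likelihood at any sky position, orientation and distance without further filtering.

Before observing, we fix templates $h_j$ covering all source parameters, and weights $w_j\ge0$ that sum to one. Our statistic is

$$
Z_t=\sum_{j\in S_t}w_j\,\mathcal L_t(h_j), \tag{10}
$$

where $S_t$ is the set of templates actually evaluated at time $t$. This set may depend on the data in any way. When it contains all templates, $Z_t$ is the Bayes factor, and its normalised terms give the posterior for $t_c$ and the sky position. The sum may equally be an integral.

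### C. Detection and reconstruction

For a chosen $\alpha$, we issue the alert at

$$
T_*=\min\{t:Z_t\ge1/\alpha\}, \tag{11}
$$

with $T_*=\infty$ if the threshold is never reached.

Write $\Pr_0$ and $\mathbb E_0$ for noise alone, $\Pr_j$ for noise plus $h_j$, and $\Pr_w=\sum_jw_j\Pr_j$. Let $T$ be the alert time of any algorithm that does not use future data. Any random numbers it uses are treated as data independent of the source.

Let $\mathcal E\subset\{T<\infty\}$ be an event decided by the data up to $T$. On $\mathcal E\cap\{T=t\}$, the density of $\Pr_j$ relative to $\Pr_0$ is $\mathcal L_t(h_j)$. Summing over $t$ and $j$ gives

$$
\sum_jw_j\Pr\nolimits_j(\mathcal E,\ j\in S_T)=\mathbb E_0[Z_T\mathbf 1_{\mathcal E}]. \tag{12}
$$

For complete sums, the left side is $\Pr_w(\mathcal E)$.

Now take $T=T_*$ and $\mathcal E=\{T_*<\infty\}$. The left side is at most one and $Z_{T_*}\ge1/\alpha$, so

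$$
\Pr\nolimits_0(T_*<\infty)\le\alpha. \tag{13}
$$

This is the Ville–Robbins inequality [9, 10]. It covers the whole mission, however often the data are analysed and however $S_t$ is chosen. No trials need to be counted.

The same argument applies with noise plus the true signal $s$ as the reference. It shows that $Z_t/\mathcal L_t(s)$ ever reaches $1/\gamma$ with probability at most $\gamma$ [10]. The parameters whose untruncated signal satisfies $\mathcal L_t>\gamma Z_t$ therefore include the true ones at all times, with probability at least $1-\gamma$. Projecting this set on $t_c$ gives a conservative protection period that remains valid under repeated updates.

For reconstruction, we maximise Eq. (9) over unconstrained amplitudes, as in [8]:

$$
\mathcal F=\tfrac12z^{\mathsf T}\Gamma^{+}z,\qquad\hat s=\sum_I(\Gamma^{+}z)_IH_I, \tag{14}
$$

where $\Gamma^+$ is the pseudo-inverse. Only $\lambda$ and $t_c$ remain to be searched.

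### D. Evaluation over the coalescence time

A moving detector breaks time-translation symmetry, but the fast Fourier transform (FFT) over $t_c$ can still be used. For the rigid analytic orbits of [7], $\mathbf n_l$ and $\boldsymbol\xi$ are trigonometric polynomials of degree two in $\Omega t_c$ at fixed $f$, and $r$ does not depend on $t_c$. Each filter contains two factors of $\mathbf n_l$ and at most $N$ factors of $\boldsymbol\xi$, so

$$
\tilde H_I(f;t_c)=\sum_{|p|\le2N+4}e^{i(2\pi f+p\Omega)t_c}\,\tilde H_{I,p}(f). \tag{15}
$$

The output $z_I$ is the correlation of this filter with $C_t^{-1}d$, extended by zero where no data exist. Inpainting supplies that series [4, 11]. If it is padded to a whole number of years, each $p$ is a shift by an integer number of frequency bins. The shifted arrays can be added, and one FFT per complex filter then gives all values of $t_c$. The matrix $\Gamma$ depends on $C_t$ but not on the measured values.

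## III. Exploration of the parameter space

The results of Section IV B are exact for complete sums and for sources drawn with the weights $w_j$. Here we bound the corrections for a finite mesh and for an incomplete search. In both cases, $\mathcal E$ is an event decided at the alert time $T$ of another algorithm, and $T<T_*$ on $\mathcal E$.

### A. Finite mesh

Divide a continuous population $\pi$ into cells of probability $w_j$, with one template $h_j$ per cell, and use complete sums. For a source $\theta$ in cell $j$, choose an analysis time $t_\theta$ at which its SNR $\rho$ is well above threshold. Suppose that $\|s_\theta-h_j\|_{t_\theta}\le\eta$ for all sources. The number $\eta$ includes both the mesh spacing and the truncation error.

For an event decided by $t_\theta$, the Neyman–Pearson lemma for two Gaussians gives $\Pr_\theta\le\Psi(\Pr_j)$. Here $\Psi(y)=\Phi(\Phi^{-1}(y)+\eta)$ and $\Phi$ is the normal distribution function. The derivative $\Psi'(y)=e^{-\eta\Phi^{-1}(y)-\eta^2/2}$ is positive and decreasing, so $\Psi$ is increasing and concave. Applying this to $\mathcal E\cap\{T\le t_\theta\}$ and averaging with Jensen's inequality gives

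$$
\Pr\nolimits_\pi(\mathcal E)\le\Psi\big(\Pr\nolimits_w(\mathcal E)\big)+\Pr\nolimits_\pi(T_*>t_\theta). \tag{16}
$$

To bound the last term, keep only template $j$ in Eq. (10). At $t_\theta$, the variable $\ln\mathcal L(h_j)$ is Gaussian, with mean at least $(\rho^2-\eta^2)/2$ and standard deviation at most $\rho+\eta$. Hence

$$
\Pr\nolimits_\theta(T_*>t_\theta)\le\Phi\left(-\frac{(\rho^2-\eta^2)/2+\ln(\alpha w_j)}{\rho+\eta}\right) \tag{17}
$$

whenever the numerator is positive.

For $\rho=16$, $\eta\le0.5$, $\alpha=10^{-2}$ and $w_j\ge10^{-25}$, this is below $10^{-4}$. The map $\Psi$ turns a probability of 0.0075 into 0.013 for $\eta=0.2$, and into 0.027 for $\eta=0.5$. These worst-case guarantees require a mesh much finer than a conventional detection bank. Equation (13) holds for any mesh.

### B. Stochastic search

A cheaper approach is to run an optimiser, such as the differential evolution used in [2], and sum only around the peaks it finds. Equation (13) is unaffected by restarts or by combining several optimisers. Equation (12) gives

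$$
\Pr\nolimits_w(\mathcal E)\le\mathbb E_0[Z_T\mathbf 1_{\mathcal E}]+p_{\rm miss}, \tag{18}
$$

where $p_{\rm miss}$ is the probability that $\mathcal E$ occurs while the true template is outside $S_T$. The bounds (22) and (24) below therefore increase by at most $p_{\rm miss}$.

## IV. Results

We consider the same two applications as [2]: subtraction of a merged signal, and an alert before the merger.

### A. Reconstruction for the global fit

At leading order, $f(\tau)=\frac m{2\pi}(5/256\tau)^{3/8}M_c^{-5/8}$. Since $|\sin y|\le y^{3/8}$ for $y>0$, the orbital part of $x$ never exceeds $4\pi Rf(2/\Omega)$. Adding the arm term for $\tau\ge1$ day, with $L=8.34$ s, gives

$$
x\le0.411\,\frac m2\left(\frac{M_c}{10^6M_\odot}\right)^{-5/8}. \tag{19}
$$

This bound does not grow with the length of the data. If post-Newtonian terms lengthen the chirp time by some factor, it grows only by the $3/8$ power of that factor.

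All Sangria sources have $M_c>6.9\times10^5M_\odot$ [2], so $x\le0.52$ for their $(2,2)$ harmonic until one day before merger. For the complete signal, the same estimate gives $x<0.57$ below 2 mHz. Higher frequencies are emitted within an hour of coalescence, so $r\le5.18$ s there. The PhenomD waveform used in Sangria ends at $0.2/M$, where $M$ is the total mass, which is below 26 mHz for these sources. Thus $x\le0.85$ throughout. Table I lists the resulting bounds.

| $N$ | Filters $K_N$ | Until one day before merger | Complete signal |
|---|---|---|---|
| 1 | 17 | 0.14 | 0.37 |
| 2 | 33 | 0.012 | 0.052 |
| 3 | 53 | $7.7\times10^{-4}$ | $5.5\times10^{-3}$ |
| 4 | 77 | $4.0\times10^{-5}$ | $4.7\times10^{-4}$ |
| 5 | 105 | $1.8\times10^{-6}$ | $3.3\times10^{-5}$ |

*Table I. Upper bounds on the error SNR divided by $\rho_0$, for the $(2,2)$ harmonic at Sangria masses. They hold for every sky position, orientation and noise spectrum.*

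Let $d=s+n$, let $s_N$ be the truncated signal, and set $\eta=\|s-s_N\|$. The family in Eq. (14) contains $s_N$, so its best fit satisfies

$$
\|d-\hat s\|^2\le\|d-s_N\|^2=\|n\|^2+2\eta g+\eta^2, \tag{20}
$$

where $g$ is a standard normal variable.

Take $N=5$ and $\rho_0\le10^4$, about three times the largest Sangria SNR. Then $\eta\le0.33$. With probability above 0.998, the residual power exceeds that of the noise alone by less than 2.1. For comparison, [2] reports a residual of SNR about 37 for its loudest source and attributes it to the approximate signal model.

At fixed $\lambda$ and $t_c$, the unconstrained fit also absorbs up to $2K_N$ noise degrees of freedom. Restricting the amplitudes to the form (5) avoids most of this, obeys the same bound and returns a sky position. Equation (20) is relative to the response (1) and the adopted waveform, and does not cover errors in those models.

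### B. Pre-merger detection

Searches must be compared at equal true false alarm probability. The threshold in [2] counts 3030 trials, although each evaluation already maximises over $t_c$. That count assigns a probability of about $10^{-5}$ to $\mathcal F>22.5$. Yet two of the 22 entries in Tables III and IV of [2] reach 23.52 and 22.56 with chirp masses wrong by more than 96%. We therefore do not rely on its nominal level.

Let $T$ be the alert time of any competing algorithm with $\Pr_0(T<\infty)\le\alpha$. We evaluate the complete sum $Z_t$ at least whenever the competitor analyses the data.

*a. Comparison with an arbitrary search.* Let $B$ be the event that the competitor issues an alert of a specified kind, for example one with a reported chirp mass in a given range. Define $\beta=\Pr_0(B)/\alpha$, the share of its false alarm budget spent on such alerts. For any $\kappa>0$, Eq. (12) gives

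$$
\Pr\nolimits_w(B,\ Z_T<\kappa/\alpha)=\mathbb E_0\big[Z_T\mathbf 1_B\mathbf 1_{Z_T<\kappa/\alpha}\big]\le\kappa\beta. \tag{21}
$$

If the competitor alerts before us, then $Z_T<1/\alpha$. Hence

$$
\boxed{\ \Pr\nolimits_w(B,\ T<T_*)\le\beta\ } \tag{22}
$$

The right side can be measured from the competitor's noise-only triggers, without injections or knowledge of how it works.

A competitor also cannot gain much by being first. Put $y=\alpha Z_T$ and use $y\ln(1/y)\le1/e$. The mean log-evidence that we still lack when it alerts is

$$
\mathbb E_w\big[\ln(1/y)\,\mathbf 1_{T<T_*}\big]=\frac1\alpha\,\mathbb E_0\big[y\ln(1/y)\,\mathbf 1_{T<T_*}\big]\le\frac1e. \tag{23}
$$

A probability bound that does not involve $\beta$ follows from the randomisation of Bell and Cover [12, 13]. Draw $U$ once, uniformly in $(0,1)$ and independently of the competitor. Let $T_U$ be the first time that $Z_t\ge1/(2\alpha U)$. By Eq. (13), its false alarm probability is at most $\mathbb E[2\alpha U]=\alpha$. The event $T<T_U$ requires $U<1/(2\alpha Z_T)$, so

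$$
\Pr\nolimits_w(T<T_U)\le\mathbb E_0\left[Z_T\,\frac1{2\alpha Z_T}\,\mathbf 1_{T<\infty}\right]\le\frac12. \tag{24}
$$

No algorithm with the same false alarm probability is strictly earlier for more than half of the population. Equations (21)–(24) involve no high-SNR or small-$\alpha$ limit.

*b. Searches with a constant threshold.* We now evaluate $\beta$ for a search that applies one SNR threshold to all masses, as in [2, 4]. This step is a leading-order calculation. It assumes an exhaustive search, a high threshold, a frozen response, Newtonian phasing with many cycles, and a power-law noise spectrum.

Consider a smooth unit-variance Gaussian field on a compact region of dimension $D$. As $u\to\infty$, the probability that its maximum exceeds $u$ is asymptotic to $(2\pi)^{-(D+1)/2}Vu^{D-1}e^{-u^2/2}$, where $V$ is the volume in the metric induced by the field [14]. The quantity $\sqrt{2\mathcal F}$ is the maximum of such a field over unit amplitude vectors. The amplitudes contribute a constant factor to $V$, so false alerts are distributed according to the area element of the template metric [15] on $(\ln M_c,t_c)$.

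The whitened template has phase

$$
\phi(t)=-2(5M_c)^{-5/8}(t_c-t)^{5/8}.
$$

For power-law noise, its normalised envelope does not depend on $M_c$, whatever the window. The metric is the covariance of the derivatives of $\phi$, weighted by the squared envelope. Both derivatives scale as $M_c^{-5/8}$, so the area element scales as $M_c^{-5/4}\,d\ln M_c$ at every analysis time. For alerts with $M_c>M_B$ in a search that extends down to $M_{\min}$,

$$
\beta\le(M_{\min}/M_B)^{5/4}. \tag{25}
$$

Take a population uniform in $\ln M_c$ over the range searched. Suppose that the competitor eventually reports each source on the correct side of $M_B$.

For the range $10^4$–$10^7M_\odot$ of [2], choose $M_B=5\times10^5M_\odot$. This class contains every Sangria source and 43% of the population, while $\beta\le0.0076$. By Eq. (22), the constant-threshold search is first for at most 1.8% of these sources. By Eq. (21), for more than half of them $Z$ is already at least 28 times our threshold when it alerts.

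The advantage persists when light sources are included. For $M_B=5.6\times10^4M_\odot$, a quarter of the population is lighter than $M_B$ and $\beta\le0.12$. The competitor is therefore first for at most 37% of all sources.

The bank of [4] covers the narrower range $3.3\times10^5$–$8.7\times10^6M_\odot$. There, sources above $2\times10^6M_\odot$ make up 45% of the population and $\beta\le0.11$. A constant-threshold search is first for at most a quarter of them.

*c. Searches that discard information.* Suppose that the competitor triggers at time $t$ on an event $\mathcal E_t$ determined by a summary $Y_t$. Examples are the last two weeks of data, or the outputs of $(2,2)$ filters. The Bayes factor of the summary is $Z^Y_t=\mathbb E_0[Z_t|Y_t]$. Markov's inequality, conditional on $Y_t$, gives

$$
\Pr\nolimits_0(\mathcal E_t,\ Z_t\ge\kappa Z_t^Y)\le\Pr\nolimits_0(\mathcal E_t)/\kappa .
$$

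Let $n_{\rm f}=\sum_t\Pr_0(\mathcal E_t)$ be the expected number of false triggers. Summing over $t$ and applying Eq. (22),

$$
\Pr\nolimits_w(T<T_*,\ Z_T\ge\kappa Z^Y_T)\le\frac{n_{\rm f}}{\alpha\kappa}. \tag{26}
$$

The competitor's chance of being first thus falls exponentially with the log-evidence it discards. This bound is exact for any mass distribution.

*d. Warning time.* The following estimates translate these results into time. They are not bounds. For a strain noise spectrum proportional to $f^{-6}$, the accumulated SNR obeys $\rho^2\propto\tau^{-7/4}$. Near threshold $\rho^2/2\approx30$, so one unit of $\ln Z$ corresponds to about 2% of the warning time. Equation (23) then leaves less than 1% to be gained on average by any other algorithm. The factor of 28 found above corresponds to about 6%.

Restoring discarded signal can give more. A window of length $W$ omits a fraction $(1+W/\tau)^{-7/4}$ of $\rho^2$. At a fixed SNR threshold, removing a two-week window extends a 14-day warning to about 17 days, and a 30-day warning to about 45 days.

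The leading mode amplitudes [16] give an orientation-averaged ratio

$$
\frac{\rho_{33}^2}{\rho_{22}^2}\approx\frac78\left(\frac32\right)^6\frac{135}{224}\,\Delta^2v^2\approx6\,\Delta^2v^2,
$$

where $\Delta=(q-1)/(q+1)$ and $v$ is the orbital velocity. The factor $(3/2)^6$ comes from the noise slope and $7/8$ from the time integration. One day before merger, for $M_c=3\times10^6M_\odot$ and $q=5$, the ratio is about 0.25. This adds about 13% to the warning time.

*e. Overlapping signals.* Perfect subtraction of other binaries is not essential. Let $s$ be their total signal, drawn from a specified prior independently of the new source, and let $\Pr_0$ now describe noise plus $s$. If $p_t$ is the corresponding density of the data, the likelihood ratio for one more source is

$$
\frac{p_t(d-h)}{p_t(d)}=\int p_t(s|d)\,e^{\langle d-s|h\rangle_t-\frac12\langle h|h\rangle_t}\,ds. \tag{27}
$$

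Equation (12) used only the fact that $\mathcal L_t$ is a ratio of densities. With Eq. (27) in its place, Eqs. (13) and (21)–(24) hold unchanged, averaged over $s$. Residuals of the known sources then cause a false alert with probability at most $\alpha$, however loud those sources are. This requires their full posterior rather than a point estimate.

## V. Discussion

The closest work is [2], whose search over $\lambda$ and $t_c$ we retain. Equation (8) replaces its two response approximations with a controlled error, Eq. (9) supplies the sky position, and Eq. (13) removes the need to count trials.

The search of [3, 4] introduced zero-latency whitening and inpainting to this problem, and we adopt its treatment of missing data. It uses a constant threshold and a finite window, so Eqs. (22) and (26) both apply to it. Coherent searches that include the sky among the search parameters are older [17, 18].

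TRUFFLE [5] and HERON [6] produce pre-merger posteriors from six days and one month of data, respectively. They address inference speed and have been tested on simulations. Our bounds apply to any alert derived from such networks, and their output could be used to select $S_t$.

Linear factorisation of the response goes back to [8]. LISA-RIFT [19] explores the sky together with the intrinsic parameters. Sky-independent factorisations have recently been given for rotating ground-based detectors [20, 21], including finite arms in [20]. Our contribution is the LISA construction with its large orbital delay, the count (6), and the uniform relative bound (8).

The optimality of the marginalised likelihood for a fixed data set is well known [22], as is the benefit of population weights [23]. Mixture stopping rules and their near-optimal mean delay are also classical [10, 24]. Ramdas [13] applies Bell–Cover randomisation to compare the values of test statistics at a common time, and Eq. (24) uses the same device for the order of two alerts. We are not aware of earlier bounds like Eqs. (22) and (26) on the alert times of gravitational-wave searches.

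The scheme has not been run on simulated data, and we make no claim about run time. It needs more filters than [2], together with $\Gamma$ and the extrinsic sum. Near $M_c=10^4M_\odot$, Eq. (19) calls for several hundred filters, and ordinary sky-dependent templates may be cheaper. The statistical results hold for those templates too.

The comparisons are averages over the population used for the weights, so they do not promise an earlier alert for every source. A wrong population weakens them but leaves Eq. (13) intact. Glitches and errors in the noise covariance are not covered.

## VI. Conclusion

We have expressed the moving, finite-arm LISA response to MBHBs through sky-independent filters whose number does not grow with the observation time. Their error is bounded for every sky position and orientation, and can be made small enough to subtract the loudest Sangria-like signals to the noise level.

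The resulting alert rule has a guaranteed false alarm probability for the entire mission. At the same false alarm probability and at leading order, a constant-threshold search over the mass range of [2] precedes it for fewer than 2% of sources above $5\times10^5M_\odot$. No algorithm can lead it by more than $1/e$ in mean log-evidence, or precede its randomised version for more than half of the population.
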